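\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs,a4wide}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\bA}{\overline{\mathscr{A}}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\car}{\mathbf{1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\scal}[2]{\langle #1|#2\rangle}
\newcommand{\bint}{\mathop{\mathchoice{{-}\mkern-19mu\int}{{-}\mkern-16mu\int}{{-}\mkern-16mu\int}{{-}\mkern-16mu\int}}\nolimits}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{propositionalph}[theoremalph]{Proposition}
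\newtheorem*{conditionW}{Condition (W)}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title[Asymptotic Commutation and Semiclassical Weyl Laws]{Asymptotic Commutation and Semiclassical Weyl Laws for Spectral Triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ponge's spectral asymptotics, semiclassical Weyl laws, and integration formulas for spectral triples satisfying Condition~(W), in every dimension and for every order. The proof uses the min-max principle and the functional calculus of two commuting elements of a $C^*$-algebra. It needs no double operator integrals, no Schatten-class commutator estimates, and no form of the Connes--Sukochev--Zanin lemma. The same idea gives a short proof of the accompanying Tauberian theorem and strengthens it: Condition~(W) is equivalent to the leading-order asymptotics of the localized heat traces.
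\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The semiclassical Weyl law counts the low-lying eigenvalues of a Schr\"odinger operator in terms of a phase-space volume. In Connes' noncommutative geometry~\cite{Co} the Laplacian is replaced by the square of the operator $D$ of a spectral triple $(\sA,\sH,D)$, and the potential by an element of the closure of $\sA$. McDonald--Sukochev--Zanin~\cite{MSZ} proved a Weyl law in this setting for Lipschitz regular triples of dimension $p>2$, under a Tauberian hypothesis. Ponge~\cite{Po1,Po2} removed the restrictions on regularity and dimension, allowed all powers of $D^2$, and showed that a single spectral hypothesis, Condition~(W), is enough.

Ponge's proof rests on four operator-theoretic ingredients:
\begin{enumerate}
\item[(a)] A factorization of the commutators $[|D|^{-\alpha},a]$, obtained from double operator integrals, and the weak Schatten estimates that follow from it.
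\item[(b)] An enhanced version of a lemma of Connes--Sukochev--Zanin~\cite{CSZ}, which compares $(a^{1/2}|D|^{-\alpha}a^{1/2})^s$ with $|D|^{-\alpha s}a^s$ by means of an integral representation.
\item[(c)] The Birman--Koplienko--Solomyak inequality, which handles absolute values and positive parts.
\item[(d)] For the Tauberian theorem, a holomorphic version of (b).
\end{enumerate}
As noted in~\cite{Po1}, (b) can be avoided for the operators $h^2D^2+V$, but (a) and (c) are still used there.

The purpose of this article is to prove the same results without any of (a)--(d). The only commutator estimate we use is the resolvent identity. The proof of the spectral asymptotics consists of the two lemmas of Section~\ref{sec:Com} and the computation of Section~\ref{sec:Asymp}, and the Weyl laws and integration formulas follow in a few lines. No result of~\cite{MSZ,Po1,Po2} is used.

\subsection{Spectral Condition (W)}
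Throughout, $(\sA,\sH,D)$ is a $p$-summable spectral triple, with $p>0$ arbitrary. Thus, $\sA$ is a $*$-algebra of bounded operators on $\sH$ containing $1$, and $D$ is a selfadjoint operator with compact resolvent. Each $a\in\sA$ preserves $\dom D$ and has a bounded commutator $[D,a]$, and the singular values of $|D|^{-1}$ are $\mathrm{O}(j^{-1/p})$. Negative powers of $|D|$ are taken to vanish on $\ker D$, while $|D|^0=1$.

We write $\bA$ for the norm closure of $\sA$, $\bA_+$ for its positive cone, and $\sA_{++}$ for the set of elements of $\sA$ that are positive and invertible as operators. We fix a non-zero positive linear functional $\tau$ on $\bA$. It is automatically continuous, and $\tau[1]>0$.

If $a\in\sA_{++}$, then $aD^2a$ has compact resolvent, being a bounded perturbation of $a(1+D^2)a$. Let $\lambda_0(aD^2a)\leq\lambda_1(aD^2a)\leq\cdots$ be its positive eigenvalues. The hypothesis of~\cite{Po1} is the following.

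\begin{conditionW}
Each $a\in\sA_{++}$ satisfies $\lim_{j\to\infty}j^{-2/p}\lambda_j(aD^2a)=\tau[a^{-p}]^{-2/p}$.
\end{conditionW}

\subsection{Spectral asymptotics for Birman--Schwinger operators}
We denote by $\mu_j(K)$, $j\geq0$, the singular values of a compact operator $K$. For selfadjoint $X$ we set $X_\pm=\frac12(|X|\pm X)$ and, if $X$ is compact, $\lambda_j^\pm(X)=\mu_j(X_\pm)$. We also set $\Re K=\frac12(K+K^*)$ and $\Im K=\Re(-iK)$.

\begin{propositionalph}[Spectral Asymptotics]\label{prop:A}
Suppose that Condition~\textup{(W)} is satisfied. Let $a\in\bA$, let $\alpha,\beta\geq0$ have sum $q>0$, and set $K=|D|^{-\alpha}a|D|^{-\beta}$. Then
\begin{equation}\label{eq:A}
\lim_{j\to\infty}j^{\frac qp}\mu_j(K)=\tau\big[|a|^{\frac pq}\big]^{\frac qp},\qquad
\lim_{j\to\infty}j^{\frac qp}\lambda_j^\pm(\Re K)=\tau\big[(\Re a)_\pm^{\frac pq}\big]^{\frac qp}.
\end{equation}
\end{propositionalph}

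The cases $(\alpha,\beta)=(q/2,q/2)$ and $(\alpha,\beta)=(0,q)$ give~\cite[Proposition~A]{Po1}.

\subsection{Semiclassical Weyl laws}
For a selfadjoint operator $H$ that is bounded from below and has compact resolvent, let $N(H;\lambda)$ be the number of its eigenvalues in $(-\infty,\lambda)$. Eigenvalues are always counted with multiplicity. The next statement is~\cite[Theorem~B]{Po1}.

\begin{theoremalph}[Semiclassical Weyl Laws]\label{thm:B}
Suppose that Condition~\textup{(W)} is satisfied. For all $q>0$, $V=V^*\in\bA$, and $\lambda\in\R$,
\begin{equation}\label{eq:B}
\lim_{h\to0^+}h^pN\big(h^{2q}|D|^{2q}+V;\lambda\big)=\tau\big[(V-\lambda)_-^{\frac p{2q}}\big].
\end{equation}
\end{theoremalph}

\subsection{Integration formulas}
Taking $q=p$ in Proposition~\ref{prop:A} yields~\cite[Theorem~C]{Po1}. Spectral measurability and the noncommutative integral $\bint$ are recalled in Section~\ref{sec:Count}.

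\begin{theoremalph}[Integration Formulas]\label{thm:C}
Suppose that Condition~\textup{(W)} is satisfied. Let $a\in\bA$, and let $K$ be either $a|D|^{-p}$ or $|D|^{-p/2}a|D|^{-p/2}$. Then $K$ and $|K|$ are spectrally measurable, and
\begin{equation}\label{eq:C}
\bint K=\tau[a],\qquad \bint|K|=\tau\big[|a|\big].
\end{equation}
\end{theoremalph}

\subsection{Extensions to unbounded potentials}
Under a Cwikel-type hypothesis, Condition~($\mathrm{C}_r$), potentials may be taken in a completion $\sV_r$ of $\sA$ (see Section~\ref{sec:Unb} for the definitions). The following contains~\cite[Theorems~D and~E]{Po1}.

\begin{theoremalph}[$\sV_r$-versions]\label{thm:D}
Suppose that Conditions~\textup{(W)} and~\textup{($\mathrm{C}_r$)} are satisfied.
\begin{enumerate}
\item[(i)] If $r=p/q$, then~\eqref{eq:A} holds for all $a\in\sV_r$, with $K=|D|^{-q/2}a|D|^{-q/2}$.
\item[(ii)] If $r=p/(2q)$, then~\eqref{eq:B} holds for all $V=V^*\in\sV_r$ and $\lambda\in\R$.
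\item[(iii)] If $r=1$, then the conclusion of Theorem~\ref{thm:C} holds for all $a\in\sV_1$, with $K=|D|^{-p/2}a|D|^{-p/2}$.
\end{enumerate}
\end{theoremalph}

\subsection{Tauberian conditions}
In examples, Condition~(W) is usually checked through heat traces or zeta functions. Our method shows that the heat-trace criterion is also necessary.

\begin{theoremalph}[Tauberian Theorem]\label{thm:E}
Condition~\textup{(W)} is equivalent to each of the following.
\begin{itemize}
\item[(L)] For all $a\in\sA$, we have $\lambda^{-p}\Tr[a\car_{[0,\lambda)}(|D|)]\to\tau[a]$ as $\lambda\to\infty$.
\item[($\mathrm{H}'$)] For all $a\in\sA$, we have $t^{p/2}\Tr[ae^{-tD^2}]\to\Gamma(1+\frac p2)\tau[a]$ as $t\to0^+$.
\end{itemize}
Moreover, it is implied by the following.
\begin{itemize}
\item[($\mathrm{Z}'$)] For all $a\in\sA$, the function $\Tr[a|D|^{-s}]-p\tau[a](s-p)^{-1}$ extends continuously from $\Re s>p$ to $\Re s\geq p$.
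\end{itemize}
\end{theoremalph}

This contains~\cite[Theorem~F]{Po1}, which is proved in~\cite{Po2}. There the heat and zeta conditions are imposed on a holomorphically closed Fr\'echet algebra containing $\sA$, and the heat condition includes a remainder $\mathrm{O}(t^\delta)$. Neither requirement is needed.

\subsection{Operator-theoretic tools}
The difficulty addressed by (a)--(c) is that $a$ and $|D|^{-1}$ do not commute, so that powers and positive parts of their products are hard to control in weak Schatten ideals. We rescale and truncate, replacing $|D|^{-1}$ by
\[
T_h=\max(h|D|,\delta)^{-1}.
\]
This differs from $h^{-1}|D|^{-1}$ by an operator of rank about $\tau[1]\delta^ph^{-p}$, which is harmless for small $\delta$. For fixed $\delta$, the family $T_h$ is bounded and commutes with $\bA$ up to errors that tend to zero \emph{in operator norm}. Modulo such errors, powers and positive parts can be computed exactly as for functions.

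The individual tools are classical. The asymptotic commutation of $f(hD)$ with $\sA$ is the standard fact that associates with a spectral triple an asymptotic morphism in the sense of Connes--Higson~\cite{CH} (see also~\cite{LM}). Splitting an error into a part of small norm and a part of small rank goes back to Weyl and Fan~\cite{Fa}, and underlies the perturbation theory of Birman--Solomyak~\cite{BS}. The plan of reducing every order $q$ to the order $2$ by taking powers is that of~\cite{Po1}, and the passage to unbounded potentials is the usual density argument, as in~\cite{Po1}. The moment method of Section~\ref{sec:Taub} comes from Szeg\H{o}-type limit theorems. See Widom~\cite{Wi} and, for spectral triples, Hekkelman--McDonald~\cite{HM}, who also pass from ($\mathrm{H}'$) to (L). What we add is the observation that, after truncation, asymptotic commutation in norm can replace all of (a)--(d).

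\subsection{Organization of the paper}
Section~\ref{sec:Count} recalls standard facts on counting functions. Section~\ref{sec:Com} contains the two lemmas from which Proposition~\ref{prop:A} is deduced in Section~\ref{sec:Asymp}. Theorems~\ref{thm:B} and~\ref{thm:C} are proved in Section~\ref{sec:Weyl}. Sections~\ref{sec:Unb} and~\ref{sec:Taub} are independent of each other, and prove Theorems~\ref{thm:D} and~\ref{thm:E}, respectively.

\section{Counting Functions and Connes' Integration}\label{sec:Count}
In this section, we fix notation and recall the consequences of the min-max principle that we need (see, e.g.,~\cite{BS}).

\subsection{Counting functions}
For a compact selfadjoint operator $X$ and $s>0$, let $n(s;X)$ be the number of eigenvalues of $X$ in $(s,\infty)$. This is the largest dimension of a subspace whose non-zero vectors satisfy $\scal{X\xi}{\xi}>s\|\xi\|^2$. Likewise, $n(s;|K|)$ is the largest dimension of a subspace on which $\|K\xi\|>s\|\xi\|$, and $N(H;\lambda)$ is the largest dimension of a subspace of the form domain on which the form of $H-\lambda$ is negative definite. Two facts follow.
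\begin{enumerate}
\item[(N)] If $\|X-Y\|\leq\epsilon<1$, then $n(1+\epsilon;X)\leq n(1;Y)\leq n(1-\epsilon;X)$.
\item[(R)] A bounded perturbation of rank $\leq d$ changes each of $n(s;X)$, $n(s;|K|)$, and $N(H;\lambda)$ by at most $d$. (Perturbations of $X$ and $H$ are assumed to be selfadjoint.)
\end{enumerate}
For (R), intersect a test subspace with the kernel of the perturbation.

Since $\lambda_j^+(X)>s$ if and only if $n(s;X)>j$, for $r>0$ and $c\geq0$ we have
\begin{equation}\label{eq:inv}
\lim_{s\to0^+}s^rn(s;X)=c\quad\Longleftrightarrow\quad\lim_{j\to\infty}j^{\frac1r}\lambda_j^+(X)=c^{\frac1r}.
\end{equation}
In the same way, Condition~(W) is equivalent to
\begin{equation}\label{eq:W}
\lim_{\lambda\to\infty}\lambda^{-\frac p2}N(aD^2a;\lambda)=\tau[a^{-p}]\qquad\forall a\in\sA_{++}.
\end{equation}

\subsection{Connes' integration}
The weak Schatten class $\sL_{r,\infty}$ consists of the compact operators with $\|K\|_{r,\infty}:=\sup_j(j+1)^{1/r}\mu_j(K)<\infty$. An operator $K\in\sL_{1,\infty}$ is \emph{spectrally measurable} when the limits $\Lambda^\pm(X):=\lim j\lambda_j^\pm(X)$ exist for both $X=\Re K$ and $X=\Im K$. In that case all positive normalized traces on $\sL_{1,\infty}$, and in particular all Dixmier traces, agree on $K$. Their common value is the noncommutative integral of $K$, and it is given by (see~\cite{Po0})
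\begin{equation}\label{eq:int}
\bint K=\Lambda^+(\Re K)-\Lambda^-(\Re K)+i\big(\Lambda^+(\Im K)-\Lambda^-(\Im K)\big).
\end{equation}

\section{Asymptotic Commutation and Condition (W)}\label{sec:Com}
In this section, we show that functions of $hD$ commute with $\bA$ in the limit $h\to0^+$, and we restate Condition~(W) accordingly.

\subsection{Asymptotic commutation}
Let $\sQ$ be the $C^*$-algebra of bounded families $(X_h)_{0<h\leq1}$ of operators on $\sH$, modulo the closed ideal of families with $\|X_h\|\to0$ as $h\to0^+$. The norm of the class of $(X_h)$ is $\limsup_{h\to0^+}\|X_h\|$. We embed $\bA$ in $\sQ$ by means of constant families. Since $*$-homomorphisms commute with continuous functional calculus, if a selfadjoint family $(X_h)$ has class $X$ and $g$ is continuous, then $(g(X_h))$ has class $g(X)$.

\begin{lemma}\label{lem:com}
If $f\in C_0(\R)$ and $a\in\bA$, then $\|[f(hD),a]\|\to0$ as $h\to0^+$. That is, the class of $(f(hD))$ commutes with $\bA$ in $\sQ$.
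\end{lemma}
\begin{proof}
For $a\in\sA$ the operator
\begin{equation}\label{eq:res}
[(hD\pm i)^{-1},a]=-h(hD\pm i)^{-1}[D,a](hD\pm i)^{-1}
\end{equation}
has norm at most $h\|[D,a]\|$. By the Stone--Weierstrass theorem the functions $(t\pm i)^{-1}$ generate a dense subalgebra of $C_0(\R)$. As $\|[f(hD),a]\|\leq2\|f\|_\infty\|a\|$, the result follows by density in $f$ and in $a$.
\end{proof}

\subsection{Condition (W)}
Assume Condition~(W). Fix $\delta>0$, and set
\[
T_h=\max(h|D|,\delta)^{-1},\qquad P_h=\car_{[0,\delta)}(h|D|),\qquad d_h=\rk P_h=N(D^2;\delta^2h^{-2}).
\]
Each $T_h$ is positive and compact, and agrees with $h^{-1}|D|^{-1}$ on the range of $1-P_h$. Taking $a=1$ in~\eqref{eq:W} gives
\begin{equation}\label{eq:d}
\lim_{h\to0^+}h^pd_h=\tau[1]\delta^p.
\end{equation}
Let $T\in\sQ$ be the class of $(T_h)$. Then $0\leq T\leq\delta^{-1}$, and $T$ commutes with $\bA$ by Lemma~\ref{lem:com}.

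\begin{lemma}\label{lem:count}
Let $b\in\bA_+$, and let $(Y_h)$ be a bounded family of compact selfadjoint operators whose class in $\sQ$ is $b^2T^2$. Then
\[
\limsup_{h\to0^+}\big|h^pn(1;Y_h)-\tau[b^p]\big|\leq\tau[1]\delta^p.
\]
\end{lemma}
\begin{proof}
For $\eta>0$ the operator $(b+\eta)^{-1}$ is a limit of selfadjoint elements of $\sA$. These eventually lie in $\sA_{++}$, and their inverses tend to $b+\eta$. Hence $b$ is a limit of inverses of elements of $\sA_{++}$. Given $\epsilon\in(0,1)$, we may therefore choose $a\in\sA_{++}$ such that
\[
\|a^{-2}-b^2\|<\epsilon\delta^2,\qquad\big|\tau[a^{-p}]-\tau[b^p]\big|<\epsilon.
\]
The family $Z_h=a^{-1}T_h^2a^{-1}$ has class $a^{-2}T^2$, so $\|Y_h-Z_h\|<\epsilon$ for small $h$. By (N), for such $h$,
\[
n(1+\epsilon;Z_h)\leq n(1;Y_h)\leq n(1-\epsilon;Z_h).
\]

The inverse of $Z_h$ is $a\max(h^2D^2,\delta^2)a$. It differs from $h^2aD^2a$ by $a(\delta^2-h^2D^2)P_ha$, which has rank at most $d_h$. Thus, (R) gives
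\[
\big|n(s;Z_h)-N(aD^2a;s^{-1}h^{-2})\big|\leq d_h\qquad\forall s>0.
\]
By~\eqref{eq:W} and~\eqref{eq:d}, every limit point of $h^pn(1;Y_h)$ as $h\to0^+$ then lies between
\[
(1+\epsilon)^{-\frac p2}\tau[a^{-p}]-\tau[1]\delta^p\qquad\text{and}\qquad(1-\epsilon)^{-\frac p2}\tau[a^{-p}]+\tau[1]\delta^p.
\]
Letting $\epsilon\to0$ proves the lemma.
\end{proof}

\section{Spectral Asymptotics}\label{sec:Asymp}
We keep the notation of the previous section.

\begin{proof}[Proof of Proposition~\ref{prop:A}]
Set $K_h=T_h^\alpha aT_h^\beta$. The difference $R_h=h^{-q}K-K_h$ satisfies $(1-P_h)R_h(1-P_h)=0$, and so does $\Re R_h$. Both therefore have rank at most $2d_h$, and (R) gives
\begin{equation}\label{eq:trunc}
\big|n(h^q;|K|)-n(1;|K_h|)\big|\leq2d_h,\qquad\big|n(h^q;\Re K)-n(1;\Re K_h)\big|\leq2d_h.
\end{equation}

Since $T$ commutes with $\bA$, the families $K_h^*K_h$ and $\Re K_h$ have classes $|a|^2T^{2q}$ and $(\Re a)T^q$. Each of these is a product of two commuting selfadjoint elements of $\sQ$, the second of which is positive. Computing in the commutative $C^*$-algebra that the two factors generate, we see that
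\begin{equation}\label{eq:classes}
|K_h|^{\frac2q}\ \text{has class}\ |a|^{\frac2q}T^2,\qquad(\Re K_h)_+^{\frac2q}\ \text{has class}\ (\Re a)_+^{\frac2q}T^2.
\end{equation}
Taking the positive part and raising it to the power $2/q$ do not change the number of eigenvalues greater than $1$. We may thus apply Lemma~\ref{lem:count} with $b=|a|^{1/q}$ and with $b=(\Re a)_+^{1/q}$. Together with~\eqref{eq:d} and~\eqref{eq:trunc}, this gives
\begin{align*}
\limsup_{h\to0^+}\Big|h^pn(h^q;|K|)-\tau\big[|a|^{\frac pq}\big]\Big|&\leq3\tau[1]\delta^p,\\
\limsup_{h\to0^+}\Big|h^pn(h^q;\Re K)-\tau\big[(\Re a)_+^{\frac pq}\big]\Big|&\leq3\tau[1]\delta^p.
\end{align*}
The left-hand sides do not depend on $\delta$, so they vanish. By~\eqref{eq:inv}, with $s=h^q$ and $r=p/q$, this proves~\eqref{eq:A} for $\mu_j$ and $\lambda_j^+$. Replacing $a$ by $-a$ gives the result for $\lambda_j^-$.
\end{proof}

\begin{remark}
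The step~\eqref{eq:classes} does the work of both the Connes--Sukochev--Zanin lemma and the Birman--Koplienko--Solomyak inequality. It is insensitive to the values of $p$ and $q$, which is why no case distinction arises.
\end{remark}

\section{Semiclassical Weyl Laws and Integration Formulas}\label{sec:Weyl}
In this section, we deduce Theorems~\ref{thm:B} and~\ref{thm:C} from Proposition~\ref{prop:A}. The first proof is the Birman--Schwinger principle.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Set $K=|D|^{-q}(\lambda-V)|D|^{-q}$. This is a compact selfadjoint operator that vanishes on $\ker D$. The map $\eta\mapsto|D|^{-q}\eta$ is a bijection from $(\ker D)^\perp$ onto $\dom|D|^q\cap(\ker D)^\perp$, which has codimension $\dim\ker D$ in the form domain $\dom|D|^q$. It transforms the form of $h^{2q}|D|^{2q}+V-\lambda$ into $h^{2q}\|\eta\|^2-\scal{K\eta}{\eta}$. The min-max principle then gives
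\begin{equation}\label{eq:BSP}
0\leq N\big(h^{2q}|D|^{2q}+V;\lambda\big)-n(h^{2q};K)\leq\dim\ker D.
\end{equation}
By Proposition~\ref{prop:A} with $\alpha=\beta=q$ and~\eqref{eq:inv}, the quantity $h^pn(h^{2q};K)$ tends to $\tau[(\lambda-V)_+^{p/(2q)}]$. This is~\eqref{eq:B}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Apply Proposition~\ref{prop:A} with $q=p$ to $a$ and to $-ia$. We obtain $K\in\sL_{1,\infty}$ and
\[
\Lambda^+(|K|)=\tau\big[|a|\big],\qquad\Lambda^\pm(\Re K)=\tau[(\Re a)_\pm],\qquad\Lambda^\pm(\Im K)=\tau[(\Im a)_\pm].
\]
Thus, $K$ and $|K|$ are spectrally measurable, and~\eqref{eq:C} follows from~\eqref{eq:int}.
\end{proof}

\section{Extension to Unbounded Potentials}\label{sec:Unb}
In this section, as in~\cite{Po1}, we assume that $\tau$ extends to a faithful normal finite trace on the von Neumann algebra $\sM$ generated by $\sA$. We denote by $L_r(\sM)$ the associated noncommutative $L^r$-spaces (see~\cite{FK}).

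\subsection{Cwikel-type estimates}
Let $r>0$, and set $\hat r=\max(r,1)$ and $q=p/r$. \emph{Condition}~($\mathrm{C}_r$) asks for a $*$-invariant norm $\|\cdot\|_{(r)}$ on $\sA$, dominated by a multiple of the operator norm, and a constant $C$ such that
\[
\|a\|_{L_{\hat r}(\sM)}+\big\|(1+D^2)^{-\frac q4}a(1+D^2)^{-\frac q4}\big\|_{r,\infty}\leq C\|a\|_{(r)}\qquad\forall a\in\sA.
\]
The space $\sV_r$ is the completion of $\sA$ for this norm. By continuity, each $a\in\sV_r$ defines an element of $L_{\hat r}(\sM)$ and a form on $\dom|D|^{q/2}$ that is compact relative to the form of $|D|^q$. Schr\"odinger operators with selfadjoint potentials in $\sV_r$ are defined as form sums. They are bounded from below and have compact resolvent. Moreover, as $|D|^{-q/2}(1+D^2)^{q/4}$ is bounded, $a\mapsto K(a):=|D|^{-q/2}a|D|^{-q/2}$ is a continuous linear map from $\sV_r$ to $\sL_{r,\infty}$.

We use Kosaki's theorem~\cite{Ko1,Ko2} that $x\mapsto|x|$ is norm continuous on $L_s(\sM)$ for $1\leq s<\infty$. As $L_{\hat r}(\sM)$ embeds continuously in $L_r(\sM)$, it shows that $\tau[|a|^r]$ and $\tau[(\Re a)_\pm^r]$ are continuous functions of $a\in\sV_r$.

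\subsection{Proof of Theorem~\ref{thm:D}}
Let $a_\ell\in\sA$ converge to $a$ in $\sV_r$, so that $e_\ell:=\|K(a)-K(a_\ell)\|_{r,\infty}$ tends to $0$. Fan's inequality~\cite{Fa} states that $n(s+t;|X+Y|)\leq n(s;|X|)+n(t;|Y|)$. Also, $n(t;|Y|)\leq t^{-r}\|Y\|_{r,\infty}^r$. Hence, for $0<\epsilon<1$,
\[
n\big((1+\epsilon)s;|K(a_\ell)|\big)-\Big(\frac{e_\ell}{\epsilon s}\Big)^r\leq n\big(s;|K(a)|\big)\leq n\big((1-\epsilon)s;|K(a_\ell)|\big)+\Big(\frac{e_\ell}{\epsilon s}\Big)^r.
\]
Multiply by $s^r$, and let $s\to0^+$, then $\ell\to\infty$, and then $\epsilon\to0$. By Proposition~\ref{prop:A} and the continuity noted above, $s^rn(s;|K(a)|)\to\tau[|a|^r]$.

For selfadjoint $X$ and $Y$ the min-max principle gives $n(s+t;X+Y)\leq n(s;X)+n(t;|Y|)$. As $\Re K(a)=K(\Re a)$, the same argument shows that $s^rn(s;\pm\Re K(a))\to\tau[(\Re a)_\pm^r]$. By~\eqref{eq:inv} this proves~(i).

The proof of~\eqref{eq:BSP} involves only quadratic forms, so it applies to $V=V^*\in\sV_r$ with $r=p/(2q)$. Parts~(ii) and~(iii) therefore follow from~(i) exactly as in Section~\ref{sec:Weyl}.\qed

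\section{Tauberian Conditions}\label{sec:Taub}
In this section, we prove Theorem~\ref{thm:E}. Condition~(W) is no longer assumed. For $a\in\bA$ we set $F_a(\lambda)=\Tr[a\car_{[0,\lambda)}(|D|)]$. By $p$-summability,
\begin{equation}\label{eq:F}
|F_a(\lambda)|\leq C\|a\|(1+\lambda^p).
\end{equation}

\subsection{Heat traces and zeta functions}
We recall two classical theorems (see~\cite{Kor}). Let $F\geq0$ be non-decreasing on $[0,\infty)$ with $F(\lambda)=\mathrm{O}(\lambda^p)$ at infinity, and let $A>0$.
\begin{itemize}
\item (Karamata.) We have $F(\lambda)\sim A\lambda^p$ if and only if $\int e^{-t\lambda^2}dF(\lambda)\sim A\Gamma(1+\frac p2)t^{-p/2}$ as $t\to0^+$.
\item (Wiener--Ikehara.) If $\int_1^\infty\lambda^{-s}dF(\lambda)-pA(s-p)^{-1}$ extends continuously to $\Re s\geq p$, then $F(\lambda)\sim A\lambda^p$.
\end{itemize}
For $a\in\sA_{++}$ they apply to $F=F_a$ and $A=\tau[a]$; the finitely many eigenvalues of $|D|$ in $(0,1]$ contribute an entire function to the zeta function. As $\sA_{++}$ spans $\sA$, we deduce that ($\mathrm{H}'$) is equivalent to (L), and that ($\mathrm{Z}'$) implies (L). It remains to show that (L) is equivalent to (W).

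\subsection{Moments}
Fix an integer $m_0>1+p/2$. For a measure $\nu$ on an interval $(0,R]$, write $\nu(s)=\nu((s,R])$.

\begin{lemma}\label{lem:mom}
Let $\nu$ and $\nu_h$, $0<h\leq1$, be positive measures on $(0,R]$ such that $\nu(s)+\nu_h(s)\leq Cs^{-p/2}$, and assume that $\nu$ has no atoms. Then, as $h\to0^+$, we have $\nu_h(s)\to\nu(s)$ for all $s>0$ if and only if $\int x^md\nu_h\to\int x^md\nu$ for all integers $m\geq m_0$.
\end{lemma}
\begin{proof}
As $\int x^md\nu_h=m\int_0^Rs^{m-1}\nu_h(s)ds$, the direct implication follows from dominated convergence. Conversely, if the moments converge, then by Weierstrass' theorem the finite measures $x^{m_0}\nu_h$ converge weakly on $[0,R]$ to $x^{m_0}\nu$. We may test this convergence against $x^{-m_0}\car_{(s,R]}(x)$, since this function is bounded and its only discontinuity is not an atom of the limit.
\end{proof}

Set $S_h=(1+h^2D^2)^{-1}$. By~\eqref{eq:F} we have $h^pn(s;S_h)\leq C's^{-p/2}$ for $s>0$ and $0<h\leq1$. Consequently, $\Tr S_h^m=\mathrm{O}(h^{-p})$ whenever $m>p/2$. For $c\in\bA_+$, set $X_h(c)=S_h^{1/2}cS_h^{1/2}$.

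\begin{lemma}\label{lem:trace}
For $c\in\bA_+$ and every integer $m\geq m_0$, we have $\Tr X_h(c)^m=\Tr[c^mS_h^m]+\mathrm{o}(h^{-p})$.
\end{lemma}
\begin{proof}
We have $\Tr X_h(c)^m=\Tr(cS_h)^m$. Moving the factors $S_h$ to the right one step at a time expresses $(cS_h)^m-c^mS_h^m$ as a sum of $m(m-1)/2$ products. Each has one factor $[S_h,c]$, $m-1$ factors $c$, and $m-1$ factors $S_h$. By H\"older's inequality its trace norm is at most $\|[S_h,c]\|\,\|c\|^{m-1}\Tr S_h^{m-1}$. This is $\mathrm{o}(h^{-p})$ by Lemma~\ref{lem:com}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:E}}
Set $I_m=m\int_0^1s^{m-1}(s^{-1}-1)^{p/2}ds$. Consider the following statements about the limit $h\to0^+$, each required for all $c\in\bA_+$.
\begin{enumerate}
\item[(1)] $h^p\Tr[cS_h^m]\to I_m\tau[c]$ for all integers $m\geq m_0$.
\item[(2)] $h^p\Tr X_h(c)^m\to I_m\tau[c^m]$ for all integers $m\geq m_0$.
\item[(3)] $h^pn(s;X_h(c))\to\tau[(s^{-1}c-1)_+^{p/2}]$ for all $s>0$.
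\end{enumerate}
We show that (L)$\Leftrightarrow$(1)$\Leftrightarrow$(2)$\Leftrightarrow$(3)$\Leftrightarrow$(W).

By~\eqref{eq:F}, density, and linearity, (L) holds if and only if $\lambda^{-p}F_c(\lambda)\to\tau[c]$ for all $c\in\bA_+$. Apply Lemma~\ref{lem:mom} on $(0,1]$ to the measures $\nu_h(B)=h^p\Tr[c\car_B(S_h)]$ and $\nu$, where
\[
\nu_h(s)=h^pF_c\big(h^{-1}(s^{-1}-1)^{\frac12}\big),\qquad\nu(s)=\tau[c](s^{-1}-1)^{\frac p2},\qquad0<s\leq1.
\]
Their $m$-th moments are $h^p\Tr[cS_h^m]$ and $I_m\tau[c]$. This gives (L)$\Leftrightarrow$(1).

Since $c\mapsto c^m$ is a bijection of $\bA_+$, Lemma~\ref{lem:trace} gives (1)$\Leftrightarrow$(2).

Next, apply Lemma~\ref{lem:mom} on $(0,R]$, with $R=1+\|c\|$, to the measures given by
\[
\nu_h(s)=h^pn(s;X_h(c)),\qquad\nu(s)=\tau\big[(s^{-1}c-1)_+^{\frac p2}\big].
\]
The hypotheses hold because $X_h(c)\leq RS_h$, and because $\nu(s)$ is continuous and at most $\tau[c^{p/2}]s^{-p/2}$. The $m$-th moment of $\nu_h$ is $h^p\Tr X_h(c)^m$. That of $\nu$ is $I_m\tau[c^m]$, since $m\int_0^\infty s^{m-1}(s^{-1}v-1)_+^{p/2}ds=I_mv^m$ for all $v\geq0$. This gives (2)$\Leftrightarrow$(3).

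Finally, $S_h^{1/2}$ is a bijection from $\sH$ onto $\dom D$, and so by the min-max principle
\[
n(s;X_h(c))=N\big(h^2D^2+1-s^{-1}c;0\big).
\]
Thus, (W) implies (3) by Theorem~\ref{thm:B}. Conversely, given $a\in\sA_{++}$, take $s=1$ and $c=1+a^{-2}$. As $a(h^2D^2-a^{-2})a=h^2aD^2a-1$, we get
\[
n(1;X_h(c))=N(h^2D^2-a^{-2};0)=N(aD^2a;h^{-2}).
\]
Hence (3) gives $h^pN(aD^2a;h^{-2})\to\tau[a^{-p}]$, which is~\eqref{eq:W}.\qed

\section{Final Comments}
The boundedness of $[D,a]$ was used only in~\eqref{eq:res}, and less is enough. Suppose that each $a\in\sA$ preserves $\dom D$, and that $B=(1+D^2)^{-\gamma}[D,a](1+D^2)^{-\gamma}$ extends to a bounded operator for some $\gamma\in[0,1/4)$. For $0<h\leq1$ we have $\|(1+D^2)^\gamma(hD\pm i)^{-1}\|\leq h^{-2\gamma}$, so the commutator~\eqref{eq:res} has norm at most $h^{1-4\gamma}\|B\|$. Lemma~\ref{lem:com} therefore remains true, and so do all the results above. With $\gamma=(m-1)/(4m)$, this gives the extension to generalized spectral triples of order $m\geq1$ that was proposed by Goffeng (see the final section of~\cite{Po1}).

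Our argument does not recover the Schatten-class estimates in (a), (b), and (d). These are finer statements and are of independent interest, but the leading-order asymptotics do not depend on them.

\end{document}
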